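\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,slashed,cite,hyperref}
\usepackage[margin=2.3cm]{geometry}

\title{Heavy New Physics at DUNE beyond dimension six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
At dimension six, charged lepton flavor violation pushes the non-diagonal Non-Standard Interactions (NSI) of heavy particles below the reach of DUNE. We reconsider this conclusion without expanding in the Higgs vacuum expectation value. In production, we find that it can fail even in the $\mu$--$e$ sector. A renormalizable model with scalar doublets at $260$~GeV and $1.2$~TeV, and couplings below one, gives $|\bar\epsilon_{\mu e}|=10^{-2}$. This is four orders of magnitude above the dimension-six limit on the same interaction. A mixing pattern known from the $\mu$--$\tau$ sector removes $\mu\to e$ conversion at tree level. We show that the gauge corrections cancel at one loop, leaving a finite term of relative size $10^{-4}$, and that adjusting one mass parameter removes the conversion amplitude at any loop order. The LHC signals, estimated at leading order, are close to the present sensitivity. In propagation, we prove that the part of the leptoquark-induced NSI not tied to charged lepton flavor violation is bounded by flavor-conserving Drell--Yan rates and the leptoquark mass splitting. The bound holds for any number of scalars and vectors, with any mixing and any cancellation among them.
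\end{abstract}

\section{Introduction}

DUNE will measure neutrino oscillations accurately enough to notice Non-Standard Interactions (NSI) at the percent level. If a deviation appears, one will want to know which particles can be responsible, and in particular whether they can be heavier than the electroweak scale.

Cherchiglia and Santiago~\cite{CS} addressed this question with the tree-level dictionary~\cite{deBlas} of the Standard Model effective field theory (SMEFT) at dimension six. They found that DUNE reaches NSI of order $10^{-2}$ at best, and that only leptoquarks and neutral isosinglet vectors can give effects of this size. Those effects are diagonal and occur in propagation. Since non-diagonal NSI come with charged lepton flavor violation (CLFV), they concluded that a non-diagonal anomaly would point to physics below the electroweak scale. Dimension eight was left open.

Later work has mostly reinforced this picture. Collider searches are stronger than neutrino data for most single mediators~\cite{FL}. The semileptonic direction that enters $\epsilon_{e\tau}$ is the one bounded by $\tau\to e\omega$, also in models matched at one loop~\cite{C26}. Global dimension-six fits do contain directions in which CLFV cancels among several operators~\cite{Coloma}, but they do not supply a model.

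At dimension eight, NSI and CLFV are independent~\cite{BR}. Tree-level completions were studied in~\cite{Gavela,Antusch}, where they turned out to be strongly constrained or to need cancellations, and lists of mediators are now available~\cite{HS,LSTY}. Two obstacles remain. First, splitting the masses within one multiplet changes the ratio of NSI to CLFV only by a factor of a few. This was used to exclude a sizable $\pi^+\to\mu^+\nu_e$ rate in~\cite{BG}, and to bound matter effects in~\cite{BGP,Friedland} (see also~\cite{Babu}). Second, electroweak loops bring CLFV back. The logarithmic term cancels for some operators~\cite{Biggio1}, but loops limit the left-handed charged-current $\mu$--$e$ NSI to about $10^{-6}$~\cite{Biggio2}, and suggest that the neutral-current ones are unobservable~\cite{DG}.

The work closest to ours is that of Ansarifard and Farzan~\cite{AF}. They obtained $\pi^+\to\mu^+\nu_\tau$ from two scalar doublets whose charged components mix while the neutral ones do not, and the tree-level mechanism used below is theirs. For muons and electrons a tree-level argument is not enough. The CLFV amplitude has to be suppressed by $4\times10^{-5}$, some seventy times less than an electroweak loop factor.

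Our results go beyond the literature in three ways.
\begin{itemize}
\item We give a renormalizable model with $|\bar\epsilon_{\mu e}|=10^{-2}$ that complies with the CLFV limits and has no leptoquark, new vector or new state below $v=246$~GeV. We compute its $\mu\to e$ conversion amplitude at one loop, and show that one parameter controls this amplitude at all orders. We know of no earlier heavy-mediator model reaching this value.
\item We relate the non-diagonal matter potential from quarks to CLFV at tree level, to all orders in $v$ and for arbitrary scalar and vector content.
\item We bound the leptoquark part of that relation by Drell--Yan rates. Earlier bounds treat a few multiplets or forbid cancellations, and ours needs neither assumption.
\end{itemize}

Section~\ref{sec:rate} fixes the notation and Section~\ref{sec:matching} contains the matching. The model and the leptoquark bound are derived in Section~\ref{sec:probed} and evaluated in Section~\ref{sec:numerical}. We summarize in Section~\ref{sec:summary}. The one-loop calculation is in Appendix~\ref{ap:loop}, and the collider estimates are in Appendix~\ref{ap:lhc}.

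\section{Neutrino appearance rate}
\label{sec:rate}

We use the conventions of~\cite{CS} and the field names of~\cite{deBlas}. Let $S_{\beta\alpha}$ be the amplitude for $\nu_\alpha$ to propagate into $\nu_\beta$. With a production parameter $\bar\epsilon_{\mu e}$, the appearance rate from pion decay is~\cite{Falkowski,Breso}
\begin{equation}
R_{\mu e}\propto\frac{|S_{e\mu}+\bar\epsilon_{\mu e}^{\,*}S_{ee}|^2}{1+|\bar\epsilon_{\mu e}|^2}\,.
\end{equation}
Near the first oscillation maximum, $|S_{e\mu}|^2\simeq0.05$ and $|S_{ee}|\simeq1$. Thus $|\bar\epsilon_{\mu e}|=10^{-2}$ changes the rate by up to $9\%$, depending on its phase.

For propagation we write the neutrino and charged lepton interactions together,
\begin{equation}
\mathcal L\supset\sum_{f=u_L,d_L,u_R,d_R}
\left[N^f_{\alpha\beta}\,\bar\nu_\alpha\gamma^\rho P_L\nu_\beta
+C^f_{\alpha\beta}\,\bar e_\alpha\gamma^\rho P_Le_\beta\right]\bar f\gamma_\rho f\,.
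\end{equation}
In matter with three up and three down quarks per electron, the quark part of the NSI and its charged lepton counterpart are
\begin{equation}\label{eq:epsq}
\epsilon^q_{\alpha\beta}=-\frac{3v^2}{2}\sum_fN^f_{\alpha\beta}\,,\qquad
\epsilon^\ell_{\alpha\beta}=-\frac{3v^2}{2}\sum_fC^f_{\alpha\beta}\,.
\end{equation}
The second quantity is an isoscalar vector coupling, for which tau decays give $|\epsilon^\ell_{e\tau}|\lesssim1.5\times10^{-3}$~\cite{C26}.

\section{Matching NSI to all orders in $v$}
\label{sec:matching}

We allow any number of scalars and vectors, in any representations, with dimension-four couplings to fermions. Kinetic terms are canonical and scalars do not mix with vectors, as in unitary gauge. We assume that electroweak breaking does not mix the light fermions with heavy ones, and we neglect the light fermion masses.

A tree-level four-fermion diagram contains exactly one boson propagator. At zero momentum this is the inverse $G$ of the squared-mass matrix in the broken phase, which includes every Higgs insertion. The vertices respect $SU(2)_L$, so all the breaking is contained in $G$.

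\subsection{Charged current: neutrino production}

The operators of interest are
\begin{equation}\label{eq:Cpm}
\mathcal L\supset C_+V_{ud}^*\,(\bar\nu_e\mu_R)(\bar d_Ru_L)+C_0\,(\bar e_L\mu_R)(\bar d_Rd_L)+\mathrm{h.c.}
\end{equation}
The second one induces $\mu\to e$ conversion in nuclei. The first one gives~\cite{CS}
\begin{equation}\label{eq:epsbar}
|\bar\epsilon_{\mu e}|=\frac{p_\mu v^2}{2}\,|C_+(2\text{ GeV})|\,,\qquad
p_\mu=\frac{m_\pi^2}{m_\mu(m_u+m_d)}\simeq27\,.
\end{equation}
At dimension six both coefficients equal $C_{ledq}$. Now take doublets $\varphi_a\sim(1,2)_{1/2}$ with couplings $-y^\ell_a\,\bar\ell_e\varphi_a\mu_R-y^q_a\,\bar q\varphi_ad_R$. Eliminating them gives
\begin{equation}\label{eq:CC}
C_+=\sum_{a,b}y^\ell_a\,(G_+)_{ab}\,y^{q*}_b\,,\qquad
C_0=\sum_{a,b}y^\ell_a\,(G_0)_{ab}\,y^{q*}_b\,,
\end{equation}
where $G_+$ and $G_0$ connect the charged and the neutral components. For one doublet, $C_+/C_0$ is a ratio of squared masses, as in~\cite{BG}. For two, an off-diagonal entry can be present in $G_+$ and absent from $G_0$.

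\subsection{Neutral current: neutrino propagation}

Here we take $\alpha\neq\beta$ and a diagonal CKM matrix. The exchanged boson is either a neutral colorless vector or a leptoquark.

Among neutral vectors, the current $\bar\ell_\alpha\gamma^\rho\ell_\beta$ couples only to isosinglets and to the third component of isotriplets. Collect these couplings in vectors $b_{\alpha\beta}$ and $t_{\alpha\beta}$. Neutrinos couple through $b+t$ and charged leptons through $b-t$. Let $j$ be the sum of the four quark coupling vectors, and $G_V$ the propagator of the massive neutral vectors, the $Z$ included. The photon does not change flavor. The contributions to $\sum_fN^f$ and $\sum_fC^f$ are then $-(b\pm t)^TG_Vj$.

For a leptoquark of given spin, there is one bilinear made of $e_{L\alpha}$ and $f$ to which it can couple. Let $g_{f\alpha}$ be the vector of these couplings, with a factor $1/\sqrt2$ included for scalars. After a Fierz transformation, each spin contributes
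\begin{equation}\label{eq:gram}
C^f_{\alpha\beta}=\sigma\,g_{f\alpha}^\dagger\,G\,g_{f\beta}\,,
\end{equation}
with the sign $\sigma$ given in table~\ref{tab:LQ}.

\begin{table}[h]
\centering
\begin{tabular}{|c|cc|cc|}
\hline
$f$ & Scalars & $\sigma$ & Vectors & $\sigma$\\
\hline
$u_L,d_L$ & $\omega_1\,(3,1)_{-1/3}$, $\zeta\,(3,3)_{-1/3}$ & $+$ & $\mathcal U_2\,(3,1)_{2/3}$, $\mathcal X\,(3,3)_{2/3}$ & $-$\\
$u_R$ & $\Pi_7\,(3,2)_{7/6}$ & $-$ & $\mathcal Q_1\,(3,2)_{1/6}$ & $+$\\
$d_R$ & $\Pi_1\,(3,2)_{1/6}$ & $-$ & $\mathcal Q_5\,(3,2)_{-5/6}$ & $+$\\
\hline
\end{tabular}
\caption{The six sets of leptoquarks that couple to a lepton doublet and a quark. Every multiplet may appear in any number of copies.}
\label{tab:LQ}
\end{table}

Let $P$ project on one of the six sets in the table, and define $K=(PGP)^{-1}$ on that set. Any other colored boson enters the low-energy coefficient only through this effective mass matrix. If $M$ is the lightest leptoquark mass, then $\|K^{-1}\|\le1/M^2$ in the operator norm.

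The rotation $w=e^{i\pi T_2}$ exchanges, up to signs, $\nu\leftrightarrow e_L$ and $u_L\leftrightarrow d_L$. It commutes with $P$ and leaves the vertices invariant. Denoting the image of $f$ by $f'$, the coupling vector of $\nu_\alpha$ and $f'$ is therefore $\pm w\,g_{f\alpha}$, with a sign independent of $\alpha$. Hence
\begin{equation}\label{eq:diff}
N^{f'}_{\alpha\beta}-C^f_{\alpha\beta}=\sigma\,g_{f\alpha}^\dagger\big(\widetilde K^{-1}-K^{-1}\big)g_{f\beta}\,,\qquad \widetilde K=w^\dagger Kw\,.
\end{equation}
We measure the breaking by $E=K-\widetilde K$, and call $\delta$ the largest $\|E\|$ among the six sets. For a single doublet split by a quartic coupling $\lambda'$, one has $\delta=|\lambda'|v^2/2$.

Expanding $K\widetilde K^{-1}K$ with $K=\widetilde K+E$ gives the identity
\begin{equation}
\widetilde K^{-1}-K^{-1}=K^{-1}\big(E+E\widetilde K^{-1}E\big)K^{-1}\,.
\end{equation}
The bracket has norm at most $\hat\delta\equiv\delta\,(1+\delta/M^2)$. Moreover, $\|K^{-1}g\|=\|PGg\|\le\|Gg\|$. The modulus of eq.~\eqref{eq:diff} is thus at most $\hat\delta\,\|Gg_{f\alpha}\|\,\|Gg_{f\beta}\|$.

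We now sum over $f$ and the two spins, noting that $f\to f'$ only permutes the terms of eq.~\eqref{eq:epsq}. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:master}
\boxed{\;\epsilon^q_{\alpha\beta}=\epsilon^\ell_{\alpha\beta}+3v^2\,t_{\alpha\beta}^TG_Vj+r_{\alpha\beta}\,,\qquad
|r_{\alpha\beta}|\le\frac{3v^2}{2}\,\hat\delta\,\sqrt{D_\alpha D_\beta}\;}
\end{equation}
where, with $n$ running over the leptoquark mass eigenstates of both spins,
\begin{equation}
D_\alpha=\sum_fD_{f\alpha}\,,\qquad D_{f\alpha}=\sum_n\frac{|(g_{f\alpha})_n|^2}{M_n^4}\,.
\end{equation}

The constant cannot be lowered. Take one $\Pi_1$, with squared mass $M^2$ for the component coupled to neutrinos and $M^2+\delta$ for the other. It gives equality, since $1/M^2-1/(M^2+\delta)=\hat\delta/(M^2+\delta)^2$.

If the only new bosons are isosinglet vectors $\mathcal B$, then $t=r=0$. In that case $\epsilon^q_{\alpha\beta}=\epsilon^\ell_{\alpha\beta}$ to all orders in $v$, whatever the mixing with the $Z$.

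\section{Non-diagonal NSI probed by long-baseline experiments}
\label{sec:probed}

\subsection{A UV model for production}

We add two doublets to the Standard Model (SM), with
\begin{align}
-\mathcal L_Y={}&y_\ell\,\bar\ell_e\varphi_1\mu_R+y_q\left(\bar q_d\varphi_2d_R+\bar q_s\varphi_2s_R\right)+\mathrm{h.c.}\,,\label{eq:yuk}\\
V={}&\lambda_H\big(|H|^2-v^2/2\big)^2+M_1^2|\varphi_1|^2+M_2^2|\varphi_2|^2+\lambda_s\big(|\varphi_1|^2+|\varphi_2|^2\big)^2\nonumber\\
&+\left[\lambda\,(\varphi_1^\dagger\widetilde H)(\widetilde H^\dagger\varphi_2)+m^2\varphi_1^\dagger\varphi_2+\mathrm{h.c.}\right].\label{eq:pot}
\end{align}
Here $\widetilde H=i\sigma_2H^*$, and $q_d$, $q_s$ contain the mass eigenstates $d_L$, $s_L$. We take $\lambda$ and $y_q$ positive, so the phase of $y_\ell$ sets that of the NSI. The other allowed couplings are set to zero at the matching scale. Equal couplings to $d$ and $s$ avoid a new source of Cabibbo-suppressed $D$--$\bar D$ mixing.

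To locate the vacuum, define $\Delta=\lambda v^2/2$, $a=|H|^2-v^2/2$ and $p=|\varphi_1||\varphi_2|$. Then
\begin{equation}
V\ge\left[\lambda_Ha^2-2\lambda ap+4\lambda_sp^2\right]+\left[M_1^2|\varphi_1|^2+M_2^2|\varphi_2|^2-2(\Delta+|m^2|)\,p\right].
\end{equation}
Both brackets are non-negative if
\begin{equation}\label{eq:stab}
\lambda^2\le4\lambda_H\lambda_s\,,\qquad\Delta+|m^2|<M_1M_2\,,
\end{equation}
and the SM vacuum is then the global minimum at tree level.

Since $\widetilde H^\dagger\varphi_a=H^0\varphi_a^+-G^+\varphi_a^0$, the off-diagonal squared mass is $\Delta+m^2$ for the charged components and $m^2$ for the neutral ones~\cite{AF}. For $m^2=0$, eq.~\eqref{eq:CC} gives $C_0=0$ and
\begin{equation}\label{eq:model}
|\bar\epsilon_{\mu e}|=\frac{p_\mu\eta\,v^2}{2}\,\frac{|y_\ell|\,y_q\,\Delta}{M_1^2M_2^2-\Delta^2}\,.
\end{equation}
The factor $\eta=m_d(2\text{ GeV})/m_d(M_2)$ is the QCD running of the scalar current, common to $C_+$ and $C_0$. In the SMEFT the effect comes from the dimension-eight operator $(\bar\ell_e\widetilde H\mu_R)(\bar d_R\widetilde H^\dagger q)$. There are no NSI in propagation at tree level.

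\subsection{Radiative corrections}
\label{sec:loops}

A $W$ boson can turn the first operator of eq.~\eqref{eq:Cpm} into the second. One would therefore expect $C_0/C_+\sim g^2/16\pi^2\simeq3\times10^{-3}$, which is far too large. Appendix~\ref{ap:loop} shows that this term is absent. Counting $m^2$ as a one-loop quantity and neglecting the SM Yukawa couplings, the complete one-loop result is
\begin{equation}\label{eq:loop}
\boxed{\;C_0=-\frac{y_\ell y_q\,(m^2+\Pi)}{M_1^2M_2^2}\,,\qquad
\Pi=\frac{\lambda\Delta^2}{16\pi^2}\,\frac{\ln(m_1^2/m_2^2)}{m_1^2-m_2^2}\;}
\end{equation}
where $m_{1,2}\simeq M_{1,2}$ are the charged scalar masses. It is finite and does not contain the gauge couplings. The ratio $\Pi/\Delta$, which gives $C_0/C_+$ at $m^2=0$, carries a factor $\Delta/M_1^2$ on top of the loop factor.

Higher orders could still generate several independent CLFV operators, which one parameter could not cancel. A symmetry prevents this. Set the Higgs Yukawa couplings of $e$, $d$ and $s$ to zero and keep all the others. The Lagrangian then conserves the number of $e_R$, and also the charge
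\begin{equation}\label{eq:charge}
A(\varphi_1)=A(\varphi_2)=A(\ell_e)=1\,,\qquad A(d_R)=A(s_R)=-1\,,
\end{equation}
with $A=0$ for the remaining fields.

Consider a low-energy operator of dimension at most six that turns a muon into an electron, built from charged leptons, $u$, $d$, $s$, photons and gluons. By the first symmetry, the net electron field in it is $\bar e_L$. By the second, the operator must also contain $\bar d_R$ or $\bar s_R$, and the last quark must be $d_L$ or $s_L$. Lorentz invariance leaves only
\begin{equation}
(\bar e_L\mu_R)(\bar d_{Ri}d_{Lj})\,,\qquad i,j\in\{d,s\}\,.
\end{equation}
Dipole, vector and four-lepton operators thus vanish at every order in this limit.

Eq.~\eqref{eq:yuk} also has a $U(2)$ symmetry acting on the first two quark generations. The coefficient is therefore $C_0\delta_{ij}$, apart from loop terms proportional to $y_t^2V_{ti}^*V_{tj}$ or $y_c^2$. Since $\partial C_0/\partial m^2\neq0$ at tree level, the equation $C_0=0$ can be solved for $m^2$ order by order. This single condition works for all nuclei, up to those terms and to the light Yukawa couplings.

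\subsection{Leptoquarks and Drell--Yan production}

Scalars and vectors enter eq.~\eqref{eq:gram} with opposite signs, and a $\mathcal B$ can contribute with either sign. Limits on contact interactions therefore do not bound the $D_\alpha$ in eq.~\eqref{eq:master}. The angular dependence of $q\bar q\to e_\alpha^-e_\alpha^+$, however, cannot cancel. This is a finite-energy form of dimension-eight positivity~\cite{Adams}, which was applied to flavor in~\cite{RR} and to Drell--Yan angular moments in~\cite{Moments}. We keep the full propagators, so the leptoquarks need not be heavier than the collision energy.

Fix $\alpha$, and let $\theta$ be the angle between the quark and the lepton. Define $x=(1\pm\cos\theta)/2$, with the upper sign for left-handed $f$. The left-handed lepton contributes to the partonic cross section as
\begin{equation}\label{eq:sigma}
\hat\sigma_f=\frac{s}{144\pi}\langle|F_f|^2\rangle\,,\qquad\langle X\rangle\equiv\int_0^13x^2X\,dx\,.
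\end{equation}
The other helicity configurations add non-negative terms. At tree level $F_f=F^0_f(s)\mp\phi_f(x)$, where $F_f^0$ contains all $s$-channel vectors and
\begin{equation}
\phi_f(x)=\sum_{\rm vectors}\frac{|(g_{f\alpha})_n|^2}{M_n^2+s(1-x)}-\sum_{\rm scalars}\frac{|(g_{f\alpha})_n|^2}{M_n^2+sx}\,.
\end{equation}
Every term of $\phi_f$ increases with $x$.

We have $\langle x\rangle=3/4$ and $\langle(x-3/4)^2\rangle=3/80$, so the moment $\langle(x-3/4)F_f\rangle$ does not depend on $F_f^0$. Integrating by parts,
\begin{equation}\label{eq:moment}
\big\langle(x-\tfrac34)\,\phi_f\big\rangle=\frac3{80}\int_0^120x^3(1-x)\,\phi_f'(x)\,dx
\ge\frac3{80}\sum_n\frac{s\,|(g_{f\alpha})_n|^2}{(M_n^2+2s/3)^2}\,.
\end{equation}
The last step is Jensen's inequality for the normalized weight $20x^3(1-x)$, under which $x$ has mean $2/3$ and $1-x$ has mean $1/3<2/3$. By Cauchy--Schwarz, the left-hand side is at most $(3/80)^{1/2}\langle|F_f|^2\rangle^{1/2}$. Using $M_n\ge M$, we find for every $s$ above a cut $s_0$
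\begin{equation}\label{eq:lower}
s\,\langle|F_f|^2\rangle^{1/2}\ge\sqrt{\frac3{80}}\;\Lambda^4D_{f\alpha}\,,\qquad
\frac1{\Lambda^2}=\frac1{s_0}+\frac2{3M^2}\,.
\end{equation}

Let $W_q=\int_{s_0}ds\,L_q(s)/s$, where $L_q$ is the $q\bar q$ luminosity. For $s\gg m_Z^2$ the SM has $sF=g^2T_3^eT_3^q+g'^2Y^eY^q$. With $g^2=0.42$ and $g'^2=0.13$, the squares summed over the four helicity configurations are $a_u=0.0233$ and $a_d=0.0117$.

Suppose the data limit the cross section above $s_0$ to $R_\alpha$ times the SM one from $u$ and $d$ quarks. Then eqs.~\eqref{eq:sigma} and~\eqref{eq:lower} give
\begin{equation}
R_\alpha(a_uW_u+a_dW_d)\ge\frac3{80}\Lambda^8\sum_fW_fD_{f\alpha}^2\ge\frac3{80}\,\frac{\Lambda^8D_\alpha^2}{2/W_u+2/W_d}\,.
\end{equation}
With $\rho=W_u/W_d$ and $\kappa^2=2(1+1/\rho)(\rho\,a_u+a_d)$, this reads
\begin{equation}\label{eq:DY}
\boxed{\;D_\alpha\le\kappa\,\sqrt{\frac{80R_\alpha}{3}}\left(\frac1{s_0}+\frac2{3M^2}\right)^2\;}
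\end{equation}
The parton distributions enter only through $\rho$, and $\kappa<0.52$ for $1\le\rho\le4$.

The bound is stronger if there are no new vectors, since $F^0_f$ is then the SM amplitude. Use the square root of the cross section above $s_0$ as a norm. By the triangle inequality, the norm of the leptoquark amplitude is at most $1+\sqrt{R_\alpha}$ times the SM one. Jensen's inequality also gives $|\langle\phi_f\rangle|\ge D_{f\alpha}M^4/(M^2+3s/4)$. Summing over $f$ as before,
\begin{equation}\label{eq:DYs}
D_\alpha\le\frac{\kappa\,(1+\sqrt{R_\alpha})}{M^2}\left(\frac1{s_0}+\frac3{4M^2}\right)\qquad\text{(scalars only)}\,.
\end{equation}

\section{Numerical results}
\label{sec:numerical}

The numbers below follow from the closed formulas and the stated inputs. We have not simulated DUNE or the LHC, and we take the DUNE reach from~\cite{CS,C26}.

\subsection{Production and current bounds}

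The coherent conversion rate, normalized to muon capture, is~\cite{KKO}
\begin{equation}
\mathrm{BR}(\mu\to e)=\frac{2G_F^2m_\mu^5}{\Gamma_{\rm capt}}\,G_S^2\,\big(S^{(p)}+S^{(n)}\big)^2\,|v^2C_0|^2\simeq8\times10^2\,|v^2C_0|^2\,.
\end{equation}
We used the values for gold, $S^{(p)}=0.0614$, $S^{(n)}=0.0918$ and $\Gamma_{\rm capt}=13.07\times10^6\,{\rm s}^{-1}$~\cite{KKO}. The nucleon matrix element of $\bar dd+\bar ss$ is $G_S\simeq9$ at 2~GeV~\cite{Hoferichter}.

The limit $\mathrm{BR}<7\times10^{-13}$~\cite{SINDRUM} gives $|v^2C_0|<3\times10^{-8}$. If $C_+=C_0$, as at dimension six, eq.~\eqref{eq:epsbar} implies
\begin{equation}\label{eq:d6}
|\bar\epsilon_{\mu e}|<4\times10^{-7}\,.
\end{equation}

Now consider the point
\begin{equation}\label{eq:bench}
\begin{gathered}
M_1=1.2\text{ TeV}\,,\qquad M_2=260\text{ GeV}\,,\\
|y_\ell|=0.6\,,\qquad y_q=0.07\,,\qquad\lambda=0.5\,,\qquad\lambda_s=0.6\,,
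\end{gathered}
\end{equation}
which satisfies eq.~\eqref{eq:stab} for $\lambda_H=0.13$. With $\eta\simeq1.9$, eqs.~\eqref{eq:model} and~\eqref{eq:loop} give
\begin{equation}
|\bar\epsilon_{\mu e}|=1.0\times10^{-2}\,,\qquad\Pi=1.1\times10^{-4}\,\Delta=1.6\text{ GeV}^2\,.
\end{equation}
The conversion limit requires $|C_0/C_+|<4\times10^{-5}$, that is,
\begin{equation}\label{eq:window}
|m^2+\Pi|<0.6\text{ GeV}^2\,.
\end{equation}
Inside this window, the NSI exceeds eq.~\eqref{eq:d6} by a factor of $2.5\times10^4$.

No symmetry enforces so small an $m^2$, and in this sense the model is tuned. What eq.~\eqref{eq:loop} shows is that the one-loop correction is only about as large as the window. We have not computed the two-loop terms, which by power counting give $\Pi/\Delta\sim3y_t^4/(16\pi^2)^2\sim10^{-4}$, up to logarithms. By Section~\ref{sec:loops}, they move the window without closing it. The same holds for further quartic couplings that respect eq.~\eqref{eq:charge}.

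The other constraints on this point are as follows.
\begin{itemize}
\item The $\nu_e$ fraction at zero distance is $10^{-4}$ from pions, and similar from kaons. The NOMAD limit is $7\times10^{-4}$~\cite{NOMAD}. The ratio $\Gamma_{\pi\to e\nu}/\Gamma_{\pi\to\mu\nu}$ changes by $10^{-4}$, against a relative error of $2\times10^{-3}$~\cite{PIENU}.
\item The decay $\mu\to e\gamma$ needs a quark mass insertion and two loops. A dimensional estimate of the dipole, $3eg^2m_sC_+/(16\pi^2)^2$, gives a branching ratio of order $10^{-14}$. The limit is $1.5\times10^{-13}$~\cite{MEG}.
\item Exchange of $\varphi_1$ does not affect muon decay at tree level. In $e^+e^-\to\mu^+\mu^-$ it gives a left-right contact term with scale $\sqrt{8\pi}M_1/|y_\ell|=10$~TeV, allowed by LEP~\cite{LEP}.
\item The splittings within the doublets are below $0.4$~GeV, so their effect on the $W$ to $Z$ mass ratio is negligible.
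\item The lighter doublet is produced resonantly at the LHC (Appendix~\ref{ap:lhc}). Its dijet rate is that of a leptophobic $Z'$ with $g_q\simeq0.05$, at the edge of the reach of low-mass searches~\cite{ATLASjj}. Its $\mu\nu$ rate is $4\%$ of the SM continuum within $\pm10\%$ of $M_2$. For comparison, ATLAS quotes background uncertainties of $9\%$ and $5\%$ for transverse masses of $110$--$400$ and $400$--$600$~GeV~\cite{ATLASlnu}.
\end{itemize}

The last item is the most restrictive. It is a leading-order estimate, and we have not established that the point survives a full fit of the spectral shapes. At fixed $\bar\epsilon_{\mu e}$ and $y_q$, the $\mu\nu$ excess grows roughly as $M_2^4$, so the lighter doublet cannot be much heavier.

\subsection{Propagation and current bounds}

We take $R_e=R_\mu=4$ above $\sqrt{s_0}=2.5$~TeV, and $R_\tau=5$ above $1.5$~TeV. These are round values meant to represent the Run~2 searches~\cite{ATLASll,CMStau}, and do not come from a recast. Doubling one of them weakens the bound on $r_{\alpha\beta}$ by at most $19\%$. Table~\ref{tab:bounds} shows the result of inserting eqs.~\eqref{eq:DY} and~\eqref{eq:DYs} in eq.~\eqref{eq:master}.

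\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Field content & $M$ [TeV] & $|r_{e\mu}|$ & $|r_{e\tau}|$, $|r_{\mu\tau}|$\\
\hline
Scalars and vectors & $1.5$ & $3.1\times10^{-3}$ & $5.3\times10^{-3}$\\
 & $2.0$ & $1.6\times10^{-3}$ & $3.2\times10^{-3}$\\
\hline
Scalars only & $1.5$ & $9.4\times10^{-4}$ & $1.3\times10^{-3}$\\
 & $2.0$ & $3.8\times10^{-4}$ & $5.3\times10^{-4}$\\
\hline
\end{tabular}
\caption{Upper bounds on the leptoquark NSI not tied to CLFV, in units of $2\hat\delta/v^2$, for $\kappa=0.52$.}
\label{tab:bounds}
\end{table}

Consider scalar leptoquarks above 2~TeV. Even an effective quartic coupling of $4\pi$, for which $\delta=2\pi v^2$, gives $|r_{\alpha\beta}|<7.3\times10^{-3}$ in all three channels. Adding the tau decay limit, we obtain $|\epsilon^q_{e\tau}|<9\times10^{-3}$ for any number of multiplets. This is below $0.016$, the most optimistic DUNE reach quoted in~\cite{C26}. With vectors included and arbitrary cancellations, reaching $0.016$ for the same $M$ requires $2\hat\delta/v^2>4.5$, unless the isotriplet term of eq.~\eqref{eq:master} is present.

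\section{Summary}
\label{sec:summary}

We have examined whether the dimension-six map of heavy models for DUNE~\cite{CS} remains valid once all powers of the Higgs vacuum expectation value are kept.

In production, CLFV does not force non-diagonal NSI to be small. Two scalar doublets give $|\bar\epsilon_{\mu e}|=10^{-2}$, where the corresponding dimension-six operator is limited to $4\times10^{-7}$. The expected $W$ loop is absent, and one mass parameter controls the remaining conversion amplitude at all orders. The price is a small value of that parameter and a doublet not far above the electroweak scale. Dijet and $\mu\nu$ resonance searches can test this doublet, and a recast of the existing data is the natural next step.

In propagation, the dimension-six conclusion is more robust. It is exact at tree level for isosinglet vectors. For leptoquarks the correction obeys eqs.~\eqref{eq:master} and~\eqref{eq:DY}, independently of the number of fields and of cancellations among them. Three possibilities are not bounded by our argument: isotriplet vectors with flavor-changing couplings, electroweak mixing with heavy fermions, and NSI with electrons.

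\appendix

\section{One-loop conversion amplitude}
\label{ap:loop}

We compute the amplitude for $\mu_Rd_L\to e_Ld_R$ at zero external momenta, with $m^2=0$ and vanishing SM Yukawa couplings. We use dimensional regularization and the Landau gauge. The Goldstone bosons are then massless, do not mix with the gauge bosons and do not couple to fermions. Since the tree amplitude vanishes, corrections that merely multiply it vanish too.

The charge in eq.~\eqref{eq:charge} must be carried between the two fermion lines by a new scalar. This leaves three classes of diagrams: the mixed self-energy of $\varphi_1^0$ and $\varphi_2^0$, the vertices $\bar e\mu\varphi_2^0$ and $\bar dd\varphi_1^0$, and boxes.

The terms of the $\lambda$ interaction that are cubic and contain a $\varphi_a^0$, or that contain both $\varphi_1^0$ and $\varphi_2^0$, are
\begin{equation}\label{eq:vertices}
V\supset-\frac{\lambda v}{\sqrt2}\left(\varphi_1^-G^+\varphi_2^0+\varphi_1^{0*}G^-\varphi_2^+\right)+\lambda\,G^+G^-\varphi_1^{0*}\varphi_2^0+\mathrm{h.c.}
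\end{equation}
There is no $h\varphi_1^{0*}\varphi_2^0$ vertex, so Higgs tadpoles do not contribute.

\paragraph{Vertices.} The field $\varphi_2^0$ does not couple to leptons, nor does $\varphi_1^0$ to quarks. The external scalar must therefore attach to two bosons. If one is a Goldstone boson, it cannot end on the fermion line. If one is a gauge boson of momentum $k$, the scalar vertex is proportional to $k^\rho$, which the transverse propagator annihilates. Both vertex corrections vanish.

\paragraph{Boxes.} The scalar exchanged between the fermion lines must change from $\varphi_1$ to $\varphi_2$, so it is charged. The second boson is then a $W$, which attaches only to the left-handed end of each line. The numerator is proportional to
\begin{equation}
\Big(g_{\rho\sigma}-\frac{k_\rho k_\sigma}{k^2}\Big)\big[\bar e\gamma^\rho\slashed kP_R\mu\big]\big[\bar d\,\slashed k\gamma^\sigma P_Ld\big]\,.
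\end{equation}
The denominator is $k^4(k^2-m_W^2)(k^2-m_1^2)(k^2-m_2^2)$. The integral converges at both ends, so we may average over the direction of $k$ in four dimensions. The result is
\begin{equation}
\frac{k^2}{4}\,\gamma^\rho\gamma^\tau P_R\otimes\gamma_\tau\gamma_\rho P_L-k^2\,P_R\otimes P_L
=\frac{k^2}{4}\,\sigma^{\rho\tau}P_R\otimes\sigma_{\rho\tau}P_L=0\,,
\end{equation}
because the two tensors have opposite duality. This step relies on $\varphi_2$ coupling to right-handed down-type quarks. With $u_R$, both projectors would be $P_R$ and a tensor operator would remain.

\paragraph{Self-energy.} Gauge boson exchange vanishes for the same reason as in the vertices. Gauge seagulls and fermion loops do not connect $\varphi_1^0$ with $\varphi_2^0$. The $\lambda_s$ tadpole is proportional to the neutral mixed propagator, which is zero. The Goldstone tadpole from eq.~\eqref{eq:vertices} is scaleless.

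Only the loop with the two cubic vertices of eq.~\eqref{eq:vertices} is left. In Euclidean momentum, the charged mixed propagator is $-\Delta/[(k^2+m_1^2)(k^2+m_2^2)]$. The coefficient of $\varphi_1^{0*}\varphi_2^0$ in the effective potential is thus
\begin{equation}
\Pi=-\frac{\lambda^2v^2}{2}\int\!\frac{d^4k}{(2\pi)^4}\,\frac1{k^2}\,\frac{-\Delta}{(k^2+m_1^2)(k^2+m_2^2)}
=\frac{\lambda\Delta^2}{16\pi^2}\,\frac{\ln(m_1^2/m_2^2)}{m_1^2-m_2^2}\,.
\end{equation}
Inserting $m^2+\Pi$ between the two neutral propagators gives eq.~\eqref{eq:loop}.

At this order the top mass enters only on the quark line, multiplied by a loop factor and by $|V_{td}|^2$ for the down quark or $|V_{ts}|^2$ for the strange quark.

\section{Resonant production at the LHC}
\label{ap:lhc}

The light charged state couples to $\mu\nu_e$ with strength $y_{\rm res}\simeq|y_\ell|\Delta/(M_1^2-M_2^2)$, which is $6.6\times10^{-3}$ for eq.~\eqref{eq:bench}. Its width into quarks is $6y_q^2M_2/16\pi$, so that $\mathrm{BR}(\mu\nu)\simeq y_{\rm res}^2/6y_q^2=1.5\times10^{-3}$.

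In the narrow-width approximation, $\int\hat\sigma\,ds=\pi y_q^2/12$ for each of $u\bar d$ and $d\bar u$, and twice this for $d\bar d$. A $Z'$ with universal coupling $g_q$ gives $\pi g_q^2/3$ for each of $u\bar u$ and $d\bar d$. If the luminosities within a generation are taken to be equal, the dijet rates agree for $g_q=y_q/\sqrt2\simeq0.05$.

In the $\mu\nu$ channel the signal and the SM continuum have the same initial states. Treating the luminosity as constant over the window $0.9M_2<\sqrt s<1.1M_2$, their ratio is
\begin{equation}
\frac{\pi y_{\rm res}^2}{72}\left[\frac{g^4}{576\pi}\int\frac{s\,ds}{(s-m_W^2)^2}\right]^{-1}\simeq\frac{1.9\times10^{-6}}{4.8\times10^{-5}}\simeq0.04\,.
\end{equation}
Neither estimate includes acceptance or higher-order QCD effects.

\end{document}
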